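\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wx}{\langle\bx\rangle}
\newcommand{\wrad}{\langle r\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp conditions for dynamical localization]{Sharp conditions for dynamical
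localization of Dirac particles in electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a two-dimensional massless Dirac operator with arbitrary locally bounded
radial potentials is dynamically localized in every gap of the essential spectrum of its
radial parts, and we prove a converse. For dominating magnetic potentials we find the
condition on the flux under which the initial state needs no angular regularity. When the
symmetry is broken by a decaying potential, localization survives for almost every value
of a coupling constant, but it fails for an explicit perturbation with Gaussian decay.
\end{abstract}

\maketitle

\section{Introduction}

Low-energy charge carriers in graphene obey the massless Dirac equation in the plane.
Klein tunneling makes them hard to trap with electrostatic barriers, and it was proposed
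in \cite{GMR} to switch confinement on and off through the balance between the electric
and magnetic potentials at infinity. A dynamical form of this confinement was proved by
Barbaroux, Mehringer, Stockmeyer and Taarabt \cite{BMST}. In this paper we determine for
which fields the conclusion of their theorem holds, and how far its restrictions on the
initial state and on the symmetry can be lifted. We begin with the model.

Throughout, $A,V:[0,\infty)\to\R$ are measurable and locally bounded. We write $r=|\bx|$
and $\wx=\wrad=1+r$. With the Pauli matrices $\bsigma=(\sigma_1,\sigma_2)$, the operator
\begin{equation*}
H=\bsigma\cdot(-i\nabla-\bA)+V(r),\qquad \bA(\bx)=\frac{A(r)}{r}\,(-x_2,x_1),
\end{equation*}
is essentially self-adjoint on $C_0^\infty(\R^2,\C^2)$. Separating the angular variable
\cite{Thaller}, we identify $\psi\in L^2(\R^2,\C^2)$ with a sequence $(\vp_j)_{j\in\Z}$
in $L^2(\R^+,\C^2)$, and $H$ with the direct sum of the operators
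\begin{equation*}
h_j=-i\sigma_2\partial_r+\sigma_1A_j+V,\qquad A_j=A-\frac{m_j}{r},\qquad m_j=j+\tfrac12 .
\end{equation*}
The set $\Sigma:=\sigma_{\rm ess}(h_j)$ does not depend on $j$ (Lemma~\ref{persson}).
Outside $\Sigma$ the spectrum of $H$ is pure point. It may however be dense
\cite{MillerSimon,MS1,Thaller}, and dense point spectrum is compatible with almost
ballistic transport \cite{RJLS}.

For regular fields, a growing electric potential that dominates $A$ produces absolutely
continuous spectrum \cite{SY} and ballistic motion \cite{MS2}. The opposite regime is
\begin{equation}\label{dom}
\lim_{r\to\infty}|A(r)|=\infty,\qquad \limsup_{r\to\infty}|V(r)/A(r)|<1 .
\end{equation}
The theorem of \cite{BMST} assumes \eqref{dom}, $V\in C^1$, and
\begin{equation}\label{slow}
A\in C^1,\qquad \lim_{r\to\infty}A'(r)/A(r)^2=0 .
\end{equation}
It states that, for $\kappa>0$ and the spectral projection $P_I(H)$ of a bounded interval,
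\begin{equation}\label{DL}
\sum_{j\in\Z}|j|^\kappa\norm{\vp_j}^2<\infty\quad\Longrightarrow\quad
\sup_{t\ge0}\norm{|\bx|^{\kappa/2}\e^{-itH}P_I(H)\psi}<\infty .
\end{equation}

The closest later results are the tunneling estimates of C\'ardenas, Hundertmark,
Stockmeyer and Wugalter \cite{CHSW} for Schr\"odinger operators, and of C\'ardenas, Pavez
and Stockmeyer \cite{CPS} for Dirac operators. The latter paper treats
$A(r)=cr^\alpha(1+o(1))$ with $\alpha>0$, and allows local singularities. For such fields
it shows that, in the regime \eqref{dom}, a moment of a finite energy state stays bounded
whenever it is initially finite. Both papers also admit non-symmetric perturbations that
are analytic or Gevrey in the angle. The resulting bounds grow in time: like a power of
$t$ if the perturbation decays like a power, and like a power of $\ln t$ if it decays
exponentially. They leave open whether the moments actually grow.

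We now state our results. The first one needs no condition on the fields.

\begin{theorem}\label{thm1}
Let $I$ be a bounded interval.
\begin{enumerate}
\item[(a)] Suppose that $\dist(I,\Sigma)>0$, where $\dist(I,\emptyset)=\infty$. For every
$\kappa>0$ there is a constant $C$ such that, for all $\psi$,
\begin{equation}\label{1a}
\sup_{t\in\R}\norm{\wx^{\kappa/2}\e^{-itH}P_I(H)\psi}^2
\le C\sum_{j\in\Z}|m_j|^\kappa\norm{\vp_j}^2 .
\end{equation}
Moreover, for all $0<\gamma<\dist(I,\Sigma)$ and $R>0$,
\begin{equation}\label{1b}
\sup_{t\in\R}\norm{\e^{\gamma|\bx|}\e^{-itH}P_I(H)\id_{\{|\bx|<R\}}}<\infty .
\end{equation}
\item[(b)] Conversely, if \eqref{DL} holds for some $\kappa>0$ and all $\psi$, then the
interior of $I$ does not meet $\Sigma$.
\item[(c)] If $A$ has constant sign for large $r$, then $\Sigma$ contains no $E$ with
\[
\limsup_{r\to\infty}\,(V-|A|)<E<\liminf_{r\to\infty}\,(V+|A|).
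\]
\end{enumerate}
\end{theorem}

Thus \eqref{DL} holds for all bounded intervals \emph{if and only if} $h_0$ has discrete
spectrum. For continuous $A$ it suffices that $|A|-|V|\to\infty$. This contains the
theorem of \cite{BMST}, removes \eqref{slow}, and allows $|V/A|\to1$. The theorem also
covers the positive energies in the critical case $V=A\to+\infty$, the energies in
$(-b,b)$ when $A\to b>0$ and $V\to0$, and the gaps of radially periodic potentials. Note
that \eqref{1b} applies to every compactly supported state in $L^2$.

One would like to assume no more than that the moment in question is finite at $t=0$.
Whether this is enough depends on the flux $\Phi(r):=r|A(r)|$.

\begin{hypothesis}\label{flux}
There are $L>1$ and $r_0>0$ such that $\Phi(r')\ge2\Phi(r)$ whenever $r\ge r_0$ and
$r'\ge Lr$.
\end{hypothesis}

\begin{theorem}\label{thm2}
Let $A$ be continuous with $|A(r)|\to\infty$ as $r\to\infty$.
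\begin{enumerate}
\item[(a)] Assume Hypothesis~\ref{flux} and \eqref{dom}. Fix
$0<\delta<1-\limsup|V/A|$ and set $\ell(E):=\sup\{r\ge0:\delta|A(r)|\le|E|\}$, with
$\sup\emptyset=0$. For every $\kappa>0$ there is a constant $C$ such that, for all $\psi$
and all Borel functions $g$ with $|g|\le1$,
\begin{equation}\label{2a}
\norm{\wx^{\kappa/2}g(H)\psi}\le
C\big(\norm{\wx^{\kappa/2}\psi}+\norm{\ell(H)^{\kappa/2}g(H)\psi}\big).
\end{equation}
In particular, for every bounded interval $I$,
\begin{equation}\label{2b}
\sup_{t\in\R}\norm{\wx^{\kappa/2}\e^{-itH}P_I(H)\wx^{-\kappa/2}}<\infty .
\end{equation}
\item[(b)] Assume that \eqref{slow} holds and that Hypothesis~\ref{flux} fails. Then
there is a smooth $V$ with $V/A\to0$ such that, for every $\kappa>0$, some state
$\psi=P_{[-1,1]}(H)\psi$ satisfies
\[
\norm{\wx^{\kappa/2}\psi}<\infty\qquad\text{and}\qquad
\sup_{t\ge0}\norm{|\bx|^{\kappa/2}\e^{-itH}\psi}=\infty .
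\]
\end{enumerate}
\end{theorem}

Within the class of \cite{BMST}, Hypothesis~\ref{flux} is therefore necessary and
sufficient for \eqref{2b} to hold for all admissible $V$. It is satisfied whenever $|A|$
is comparable at infinity to a nondecreasing function, whatever its rate of growth. It
fails if $A(r)=r^{2+\sin(4\ln\ln r)}$ for large $r$, although \eqref{slow} holds. The
choice $g(E)=\e^{-itE}$ in \eqref{2a} removes the energy cutoff as well. For instance, if
$|A|\asymp r^\alpha$ at infinity, then
\[
\sup_{t\in\R}\norm{\wx^{\kappa/2}\e^{-itH}\psi}\le
C\big(\norm{\wx^{\kappa/2}\psi}+\norm{|H|^{\kappa/(2\alpha)}\psi}\big).
\]

Finally we break the rotational symmetry. For typical decaying perturbations the moments
remain bounded, and no regularity in the angle is required.

\begin{theorem}\label{thm3}
Suppose that $|A|+|V|\le C\wrad^\alpha$ for some $\alpha\ge0$. Let $\kappa>0$ and
$\nu\ge(1+\alpha)(3\kappa+4\alpha+10)$. Let $W$ and $U\ge0$ be measurable Hermitian
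$2\times2$ matrix functions on $\R^2$ with $|W|+|U|\le C\wx^{-\nu}$, and set
$H_\lambda=H+W+\lambda U$. Then, for almost every $\lambda\in\R$ and every compact
interval $I\subset\R\setminus\Sigma$,
\[
\sup_{t\in\R}\norm{\wx^{\kappa/2}\e^{-itH_\lambda}P_I(H_\lambda)U^{1/2}}<\infty .
\]
\end{theorem}

With $U=\wx^{-\nu}$ this covers all states with a finite moment of order $\nu$. We do not
claim that the condition on $\nu$ is optimal. The exceptional set of couplings, on the
other hand, cannot be removed, even for a constant magnetic field.

\begin{theorem}\label{thm4}
Let $A(r)=r$, $V=0$ and $\eps>0$. There is $b\in\C$ such that
\begin{equation}\label{W}
W=\begin{pmatrix}w&0\\0&0\end{pmatrix},\qquad
w(\bx)=x_1|\bx|^{1+\eps}\,\mathrm{Re}\big(b\,\e^{-(1+2i)|\bx|^2}\big),
\end{equation}
has the following property for every real $\lambda\ne0$. The kernel of $H+\lambda W$ is
one-dimensional, and if $\psi$ is not orthogonal to it and $\kappa>\eps$, then there is
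$c>0$ with
\[
\frac1T\int_0^T\norm{|\bx|^{\kappa/2}\e^{-it(H+\lambda W)}\psi}^2\,\dd t
\ge c\,(\ln T)^{(\kappa-\eps)/2}\qquad\text{for all large }T .
\]
\end{theorem}

One may take $\psi=f(H+\lambda W)\psi_0$ with suitable smooth, compactly supported $f$
and $\psi_0$. This state has finite energy, and by \eqref{speed} below all its moments
are finite at each time. For a constant field and a perturbation with Gaussian decay that
is analytic in the angle, the upper bound of \cite{CHSW}, carried over to Dirac operators
in \cite{CPS}, is of order $(\ln t)^{\kappa/2}$. Theorem~\ref{thm4} shows that this
exponent cannot be lowered for matrix potentials. We do not decide this for purely
electric perturbations.

\section{Proof of the main results}

The proofs are organized as follows. In \cite{BMST} the decay of single eigenfunctions is
combined with a bound on their number. We estimate instead the whole projection
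$P_I(h_j)$, as in \cite{CHSW,CPS}, but by a first-order argument whose constants do not
depend on the fields (Section~\ref{sec-decay}). It confines the range of $P_I(h_j)$ to an
annulus, and this gives Theorem~\ref{thm1}. Under Hypothesis~\ref{flux} the two radii of
the annulus are comparable, which gives Theorem~\ref{thm2}(a). Otherwise a weak electric
potential can bring two distant wells into resonance (Section~\ref{sec-res}). For
Theorem~\ref{thm3} we use that eigenfunctions of $H$ with large $|j|$ are good quasimodes
of $H_\lambda$, and we average over $\lambda$ (Section~\ref{sec-av}). This is a dynamical
version of Howland's approach to dense point spectrum \cite{Howland}; see also
\cite{SW,Aizenman}. Theorem~\ref{thm4} rests on a zero mode with a power-law tail
(Section~\ref{sec-zero}).

\begin{remark}\label{domain}
We use some standard facts. The domain of $H$ consists of those
$\psi\in L^2\cap H^1_{\rm loc}$ for which $H\psi\in L^2$. Hence
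$\id_{(0,R)}(h_j+i)^{-1}$ is compact. Bounded Lipschitz functions $w$ preserve the
domain, with $[H,w]=-i\bsigma\cdot\nabla w$ and, for radial $w$,
\begin{equation}\label{comm}
h_jwv=wh_jv-i\sigma_2w'v .
\end{equation}
For $s>0$ the weight $w=\min(n,1+|t|+|\bx|)^s$ obeys $|\nabla w|\le sw/(1+|t|)$. Apply
Gronwall's lemma to $\tau\mapsto\norm{w\e^{-i\tau H}\psi}^2$ and let $n\to\infty$. This
gives
\begin{equation}\label{speed}
\norm{\wx^s\e^{-itH}\wx^{-s}}\le\e^s(1+|t|)^s .
\end{equation}
By Fourier inversion, $\wx^sf(H)\wx^{-s}$ is bounded for $f\in C_0^\infty(\R)$. The last
two statements persist if a bounded Hermitian matrix potential is added to $H$.
\end{remark}

The constants $c,C$ below never depend on $j$ or $t$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
(a) We may assume that $I=[E_0-\eta,E_0+\eta]$. Choose $0<\gamma<d<d'<\dist(I,\Sigma)$.
In the notation of Lemma~\ref{persson}, there is $R_0>0$ with
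$\Delta_0(E_0,R_0)\ge\eta+d'$. The same lemma then gives $\Delta_j(E_0,R_j)\ge\eta+d$ for
\[
R_j:=R_0+|j|/(d'-d)\le K|m_j| ,
\]
where $K$ is a constant. By Lemma~\ref{decay}, $\norm{\e^{\gamma(r-R_j)_+}P_I(h_j)}\le C$.
Therefore, for each $s>0$,
\begin{equation}\label{outer}
\norm{\wrad^sP_I(h_j)}\le C_s|m_j|^s,\qquad
\norm{\e^{\gamma r}P_I(h_j)}\le C\e^{\gamma K|m_j|}.
\end{equation}
The first bound implies \eqref{1a}, since the sectors are orthogonal and invariant. Next
fix an integer $k\ge16\gamma K$. For large $|j|$, Lemma~\ref{inner} applies with
$\rho=2^kR$ and gives $\norm{P_I(h_j)\id_{(0,R)}}\le\e^{-\gamma K|m_j|}$. The norm in
\eqref{1b} is thus at most
\[
\sup_j\,\norm{\e^{\gamma r}P_I(h_j)}\,\norm{P_I(h_j)\id_{(0,R)}}<\infty .
\]

(b) Apply \eqref{DL} at $t=0$ to the states of the sector $j=0$. By the closed graph
theorem $r^{\kappa/2}P_I(h_0)$ is bounded. Hence $P_I(h_0)$ is the norm limit of the
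compact operators $\id_{(0,R)}P_I(h_0)$, and so it has finite rank.

(c) For such $E$ there is $d>0$ with $\sgn(A)(A-m_0/r)-|V-E|\ge d$ for large $r$.
Lemmas~\ref{pos} and \ref{persson} give $\dist(E,\Sigma)\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Choose $\delta'>0$ and $r_*\ge\max(1,r_0)$ such that
$|A|-|V|\ge(\delta+\delta')|A|+2$ on $[r_*,\infty)$. There $A$ has constant sign. Set
\[
\rho_j:=\max\big(\{r_*\}\cup\{r:\delta'\Phi(r)\le|m_j|\}\big),\qquad
\eta(R):=\delta\min_{r\ge R}|A(r)| .
\]
Fix $j$. For $k\ge0$ let $R_k=2^k\rho_j$, and let $Q_k$ be the spectral projection of
$h_j$ for $[-\eta(R_k),\eta(R_k)]$. These projections increase to the identity. On
$(R_k,\infty)$ we have $\sgn(A)A_j-|V|\ge\eta(R_k)+2$. Lemmas~\ref{pos} and \ref{decay},
the latter with $d=2$ and $\gamma=1$, show that
$\norm{\wrad^\kappa Q_k}\le CR_k^\kappa$, with $C$ depending only on $\kappa$.

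Put $u=g(h_j)\vp_j$ and $u_k=(Q_k-Q_{k-1})u$, where $Q_{-1}=0$. Letting the weight act on
the factor with the smaller index, we get
\[
|\scal{u_k,\wrad^\kappa u_l}|\le
C\,2^{-\kappa|k-l|/2}\,R_k^{\kappa/2}\norm{u_k}\,R_l^{\kappa/2}\norm{u_l}.
\]
Schur's test and Fatou's lemma yield
$\norm{\wrad^{\kappa/2}u}^2\le C\sum_kR_k^\kappa\norm{u_k}^2$. If $k\ge1$ and
$|E|>\eta(R_{k-1})$, then $\ell(E)\ge R_{k-1}=R_k/2$. Consequently,
\begin{equation}\label{LP}
\norm{\wrad^{\kappa/2}u}^2\le
C\rho_j^\kappa\norm{Q_0\vp_j}^2+C\norm{\ell(h_j)^{\kappa/2}u}^2 .
\end{equation}

We claim that $\norm{Q_0\wrad^{-\kappa/2}}\le C\rho_j^{-\kappa/2}$. It suffices to
consider large $|j|$, for which $\delta'\Phi(\rho_j)=|m_j|$. Iterating
Hypothesis~\ref{flux}, we have $\Phi(r)\le2^{-n}\Phi(\rho_j)$ for
$r_*\le r\le L^{-n}\rho_j$. Also $\eta(\rho_j)\le\Phi(\rho_j)/\rho_j$. Hence, for all
$r\le L^{-n}\rho_j$,
\[
r\big(|A|+|V|+\eta(\rho_j)\big)\le C+(2^{1-n}+L^{-n})\,|m_j|/\delta' .
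\]
For a fixed large $n$ and all large $|j|$ this is at most $|m_j|/2$. The claim follows
from Lemma~\ref{inner} with $\rho=L^{-n}\rho_j$. Inserting it in \eqref{LP} and summing
over $j$, we obtain \eqref{2a}. Since $\ell$ is bounded on bounded intervals, \eqref{2b}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Fix $f\in C_0^\infty((-1,1))$ with $f(0)=1$. If electric potentials converge almost
everywhere and are locally uniformly bounded, then the operators $H$ converge on their
common core, hence in the strong resolvent sense. In that case $\e^{-ith_j}f(h_j)$
converges strongly.

Let $V_0=0$, and choose $R_0>0$ with $A\ne0$ on $[R_0,\infty)$. For $n\ge1$ we construct
radii $R_n\ge R_{n-1}+1$ and $p_n\ge1$, times $t_n>0$, distinct indices $j_n$, vectors
$\phi_n$ of norm at most one supported in $[0,2p_n]$, and potentials
$V_n\in C_0^\infty((0,R_n))$. They will satisfy
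\begin{equation}\label{Vn}
V_n=V_{n-1}\ \text{ on }[0,R_{n-1}],\qquad |V_n|\le|A|/n\ \text{ on }[R_{n-1},\infty),
\end{equation}
and, for every locally bounded $V$ that equals $V_n$ on $[0,R_n]$,
\begin{equation}\label{transport}
\norm{\id_{[n^np_n,\infty)}\e^{-it_nh_{j_n}}f(h_{j_n})\phi_n}>\tfrac15 .
\end{equation}

At step $n$ we apply Lemma~\ref{res} to $V_{n-1}$ and $R_{n-1}$, with $\eps=1/(20n)$ and
$M=8n^n$. It provides a new index $j_n$, a radius $p_n$, a potential $\widetilde V$ and a
zero mode $\xi$. Let $\phi_n=\id_{(0,2p_n)}\xi$. By the mean ergodic theorem, the time
averages of $\e^{-ith_{j_n}}f(h_{j_n})\phi_n$ converge to $\xi/2$. Since
$1/(2\sqrt5)>1/5$, inequality \eqref{transport} holds for $\widetilde V$ at some time
$t_n$. By the continuity noted above, it survives a sufficiently fine truncation and
mollification of $\widetilde V-V_{n-1}$ inside $(R_{n-1},\infty)$. This gives $V_n$
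satisfying \eqref{Vn}. If no radius $R_n$ had the required property, there would be
potentials that equal $V_n$ on $[0,k]$, $k\to\infty$, and violate \eqref{transport}. This
contradicts the same continuity, so the induction is complete.

The limit $V=\lim V_n$ is smooth and $V/A\to0$. Regard $\phi_n$ as an element of the
sector $j_n$ and put
\[
\psi=f(H)\sum_{n\ge1}2^{-n}p_n^{-\kappa/2}\phi_n .
\]
Then $\wx^{\kappa/2}\psi\in L^2$ by Remark~\ref{domain}. Keeping only the sector $j_n$
and using \eqref{transport}, we find
$\norm{|\bx|^{\kappa/2}\e^{-it_nH}\psi}\ge2^{-n}n^{n\kappa/2}/5\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By countable exhaustion we may fix $I$ and restrict to $|\lambda|\le\Lambda$. Choose a
compact interval $I'\subset\R\setminus\Sigma$ and $f\in C_0^\infty(\R)$ with
$\id_I\le f\le\id_{I'}$. Let $P_j$ be $P_{I'}(h_j)$, extended by zero to the other
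sectors. Write
\[
\beta=1+\alpha,\qquad \eps_j=|m_j|^{-\nu/\beta},\qquad
G_t=\e^{-itH_\lambda}P_I(H_\lambda)U^{1/2}.
\]
Duhamel's formula and \eqref{speed} give
$\norm{\wx^{\kappa/2}(\e^{isH_\lambda}-\e^{isH})}\le C(1+|s|)^{1+\kappa/2}$. Hence
$\wx^{\kappa/2}(f(H_\lambda)-f(H))$ is bounded. Since $G_t=f(H_\lambda)G_t$, we obtain
from \eqref{outer}
\begin{equation}\label{reduce}
\norm{\wx^{\kappa/2}G_t}^2\le C+2\norm{\wx^{\kappa/2}f(H)G_t}^2
\le C+C\sum_j|m_j|^\kappa\norm{P_jG_t}^2 .
\end{equation}

For large $|j|$, Lemma~\ref{inner} applies with $\rho=c|m_j|^{1/\beta}$. Thus
$\norm{\wx^{-\nu}P_j}\le C\eps_j$ for all $j$. Let $\xi\in\Ran P_j$ be a normalized
eigenfunction of $H$ with eigenvalue $E$, and put $z=E+i\eps_j$. Then
$\norm{(H_\lambda-\bar z)\xi}\le C\eps_j$. For a unit vector $\phi$ it follows that
\[
|\scal{\xi,G_t\phi}|=|\scal{(H_\lambda-\bar z)\xi,(H_\lambda-z)^{-1}G_t\phi}|
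\le C\eps_j\norm{(H_\lambda-z)^{-1}U^{1/2}\phi}.
\]
The right side does not depend on $t$. By Lemma~\ref{average}, the integral of its square
over $\lambda$ is at most $C\eps_j$.

Take the projection $F_n$ of Lemma~\ref{count} with $n=\lceil|m_j|^{2\kappa+4}\rceil$. Then
\[
\norm{P_jG_t}^2\le2\sum_{\xi,\phi}|\scal{\xi,G_t\phi}|^2+Cn^{-1/2},
\]
where $\xi$ runs over an orthonormal eigenbasis of $\Ran P_j$ and $\phi$ over an
orthonormal basis of $\Ran F_n$. Neither basis depends on $\lambda$, and by
Lemma~\ref{count} the sum has at most $Cn|m_j|^{4\beta}$ terms. So
$\sup_t\norm{P_jG_t}^2$ has a majorant whose integral over $[-\Lambda,\Lambda]$ is at most
\[
C\big(n|m_j|^{4\beta}\eps_j+n^{-1/2}\big)\le C|m_j|^{-\kappa-2}.
\]
Here we used $\nu/\beta\ge3\kappa+6+4\beta$. Therefore
$\sum_j|m_j|^\kappa\sup_t\norm{P_jG_t}^2$ is finite for almost every $\lambda$, and
\eqref{reduce} finishes the proof.
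\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We use the notation of Section~\ref{sec-zero} and the constant $b$ of Lemma~\ref{zero},
which contains the statement about the kernel. Let
\[
\psi_T=(u_T,v_T):=\frac1T\int_0^T\e^{-it(H+\lambda W)}\psi\,\dd t .
\]
Then $\norm{(H+\lambda W)\psi_T}\le2\norm{\psi}/T$, so
$\norm{Du_T}+\norm{\lambda wu_T+D^*v_T}\le C/T$. The first term controls $(1-\Pi)u_T$ and
the second controls $\Pi wu_T$. Hence $\norm{\Pi w\Pi u_T}\le C/T$, and the coefficients
$y_j=\scal{\xi_j,u_T}$ satisfy
\[
|a_{j-1}y_{j-1}+a_jy_{j+1}|\le C/T,\qquad j\ge0 .
\]
Comparing with \eqref{rec} and using \eqref{abounds}, we find by induction a constant
$K>1$ with $|y_j-y_0c_j|\le K^j/T$ for all $j$. By the mean ergodic theorem $\psi_T$
tends to a nonzero element of the kernel, so $y_0$ has a nonzero limit as $T\to\infty$.
Put $N=\ln T/(2\ln K)$. For large $T$ we conclude from \eqref{tail} that
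\[
|y_j|^2\ge c\,j^{-1-\eps/2}\qquad\text{for even } j\in[N/2,N].
\]
For these $j$ we have
$\norm{|\bx|^{-\kappa/2}\xi_j}^2=\Gamma(j+1-\kappa/2)/j!\le Cj^{-\kappa/2}$. The
Cauchy--Schwarz inequality in each angular Fourier mode now gives
\[
\norm{|\bx|^{\kappa/2}\psi_T}^2\ge c\sum_{N/2\le j\le N}j^{\kappa/2}|y_j|^2
\ge cN^{(\kappa-\eps)/2}.
\]
By convexity, the left side is at most the time average of the moment.
\end{proof}

\section{Exponential decay of spectral projections of $h_j$}\label{sec-decay}

In this section $\Omega$ is one of the intervals $(0,R)$ and $(R,\infty)$, with $R>0$. In
the first case we assume $|m_j|\ge3/2$. We denote by $\mathcal D_j(\Omega)$ the set of
$v\in\mathcal D(h_j)$ that vanish outside $\Omega$. The next bound avoids squaring $h_j$,
which is why no derivative of $A$ appears.

\begin{lemma}\label{pos}
If $\pm A_j-|V-E|\ge d>0$ on $\Omega$ for one fixed sign, then
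$\norm{(h_j-E)v}\ge d\norm{v}$ for all $v\in\mathcal D_j(\Omega)$.
\end{lemma}

\begin{proof}
The operator $\sigma_1(-i\sigma_2\partial_r)=\sigma_3\partial_r$ is antisymmetric. If $v$
has compact support in $(0,\infty)$, we therefore have
\[
\pm\mathrm{Re}\scal{\sigma_1v,(h_j-E)v}=\pm\scal{v,(A_j+\sigma_1(V-E))v}\ge d\norm{v}^2 ,
\]
and the claim follows. A general $v$ is approximated in the graph norm by $\chi_nv$,
where $\chi_n$ is a cutoff with compact support in $(0,\infty)$, equal to one on
$[1/n,n]$, and $|\chi_n'|\le2/r$. This follows from \eqref{comm} once $v/r\in L^2$, which
is clear if $\Omega=(R,\infty)$. If $|m_j|\ge3/2$, the two components of the
corresponding spinor on $\R^2$ have the nonzero angular frequencies $j$ and $j+1$, so
$v/r\in L^2$ follows from $\mathcal D(H)\subset H^1_{\rm loc}$.
\end{proof}

The following is a version of Persson's formula \cite{Persson}.

\begin{lemma}\label{persson}
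Let $\Delta_j(E,R)$ be the infimum of $\norm{(h_j-E)v}$ over the unit vectors
$v\in\mathcal D_j((R,\infty))$. Then
\[
|\Delta_j(E,R)-\Delta_0(E,R)|\le|j|/R,\qquad
\lim_{R\to\infty}\Delta_j(E,R)=\dist(E,\sigma_{\rm ess}(h_j)).
\]
In particular, $\sigma_{\rm ess}(h_j)$ does not depend on $j$.
\end{lemma}

\begin{proof}
The first claim follows from $h_j-h_0=-j\sigma_1/r$. If
$0<d<\dist(E,\sigma_{\rm ess}(h_j))$, then $Q=P_{[E-d,E+d]}(h_j)$ has finite rank, so
\[
\Delta_j(E,R)\ge d\,\big(1-\norm{Q\id_{(R,\infty)}}\big)\to d\qquad(R\to\infty).
\]
Conversely, let $E'\in\sigma_{\rm ess}(h_j)$. A singular Weyl sequence at $E'$ tends to
zero in $L^2(0,R+1)$ by local compactness. Cutting it off and using \eqref{comm}, we get
$\Delta_j(E,R)\le|E-E'|$.
\end{proof}

Decay estimates for whole spectral subspaces go back to \cite{BFS,Griesemer}. We derive
ours by inserting an Agmon weight in the argument of Davis and Kahan \cite{DK}.

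\begin{lemma}\label{decay}
Let $P=P_{[E_0-\eta,E_0+\eta]}(h_j)$ and $0<\gamma<d$. Suppose that
$\norm{(h_j-E_0)v}\ge(\eta+d)\norm{v}$ for all $v\in\mathcal D_j(\Omega)$. Then
\[
\norm{\e^{\gamma|r-R|}\id_\Omega P}\le\frac{d}{d-\gamma}\,\norm{\id_\Omega P}.
\]
\end{lemma}

\begin{proof}
The function $w=\id_\Omega(\e^{\gamma\min(|r-R|,n)}-1)$ is bounded and Lipschitz, and
$|w'|\le\gamma(w+\id_\Omega)$. The operator $wP$ maps into $\mathcal D_j(\Omega)$, and by
\eqref{comm}
\[
(h_j-E_0)wP=wP\,(h_j-E_0)P-i\sigma_2w'P .
\]
Taking norms, we find
$(\eta+d)\norm{wP}\le\eta\norm{wP}+\gamma\norm{wP}+\gamma\norm{\id_\Omega P}$. Hence
$\norm{(w+\id_\Omega)P}\le\frac{d}{d-\gamma}\norm{\id_\Omega P}$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{inner}
Let $P$ be as in Lemma~\ref{decay}, $s\ge0$ and $|m_j|\ge16(s+1)$. Suppose that
$r(|A|+|V-E_0|+\eta)\le|m_j|/2$ for $r\le\rho$. Then
\[
\norm{\id_{(0,2^{-k}\rho)}P}\le\e^{-k|m_j|/16}\quad(k=0,1,\dots),\qquad
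\norm{r^{-s}P}\le C_s\rho^{-s},
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Let $R\le\rho$. On $(0,R)$ we have $-\sgn(m_j)A_j-|V-E_0|\ge\eta+|m_j|/(2R)$.
Lemmas~\ref{pos} and \ref{decay}, the latter with $d=2\gamma=|m_j|/(2R)$, give
\[
\norm{\id_{(0,R/2)}P}\le2\e^{-|m_j|/8}\norm{\id_{(0,R)}P}
\le\e^{-|m_j|/16}\norm{\id_{(0,R)}P}.
\]
Iteration proves the first bound. A dyadic decomposition of $(0,\rho)$ then yields
$\norm{r^{-s}P}\le\rho^{-s}\big(1+\sum_{k\ge0}2^{(k+1)s}\e^{-k(s+1)}\big)$.
\end{proof}

\section{Construction of resonant eigenfunctions of $h_j$}\label{sec-res}

In the manner of von Neumann and Wigner \cite{vNW}, we prescribe a solution and read off
the potential from the equation.

\begin{lemma}\label{res}
Let $A$ be as in Theorem~\ref{thm2}(b). Let $0<\eps<1/10$, $M\ge8$, and let $V_0$ be
bounded with support in $[0,R]$. There are an index $j$, with $|j|$ as large as we wish,
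a radius $p\ge1$, and a potential $V$ with $V=V_0$ on $[0,R]$ and $|V|\le9\eps|A|$ on
$(R,\infty)$, such that $\ker h_j$ is spanned by a unit vector $\xi$ with
\[
\int_0^{2p}|\xi|^2\,\dd r=\frac12,\qquad \int_{Mp/2}^\infty|\xi|^2\,\dd r\ge\frac15 .
\]
\end{lemma}

\begin{proof}
Conjugation by $\sigma_2$ changes $(A,m_j)$ into $(-A,-m_j)$, so we may assume that
$A\to+\infty$. The kernel of $h_j$ is at most one-dimensional, because the Wronskian of
two of its elements is constant and integrable.

\smallskip
\textbf{Choice of the wells.} There are arbitrarily large $p$, and $q\ge Mp$, with
\begin{equation}\label{wells}
\mu:=\Phi(p)=\max_{[0,p]}\Phi,\qquad \Phi(q)\le(1+\eps)\mu .
\end{equation}
Suppose not. For large $r$, take for $p$ a maximum point of $\Phi$ on $[0,r]$. We get
$\Phi(r')>(1+\eps)\Phi(r)$ for all $r'\ge Mr$, and iteration gives Hypothesis~\ref{flux},
a contradiction. Increasing $q$, we may assume $\Phi(q)=(1+\eps)\mu$. From now on $p$ is
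large, $o(1)$ refers to $p\to\infty$, and $c,C$ depend only on $\eps$. In particular
$p/2>R$ and $A\ge2$ on $[p/2,\infty)$.

The interval $[(1+\eps)\mu,(1+3\eps)\mu]$ contains two points of $\Z+\frac12$ at distance
at least $\eps\mu$. For one of them, which we call $m=m_j$, the set
\[
G=\{r\in[p,2p]:|\Phi(r)-m|\ge\eps\mu/2\}
\]
has measure at least $p/2$. Note that $q\le m/2$.

On $[p/2,\infty)$ we introduce the variable $\tau$ with $\dd\tau=A\,\dd r$, and we denote
$\dd/\dd\tau$ by a dot. Put $a=A_j/A=1-m/\Phi$ and $S=1/\eps$. By \eqref{slow},
$\dot\Phi/\Phi=1/(rA)+A'/A^2=o(1)$. Hence
\begin{equation}\label{a}
|\dot a|\le o(1)(1+|a|),\qquad
|a|\le4\eps\ \text{ within $\tau$-distance $S$ of $p$ or $q$}.
\end{equation}
A function $u=\ro\,(\cos\vartheta,\sin\vartheta)$ with $\ro>0$ solves $h_ju=0$ if and
only if
\begin{equation}\label{pruefer}
V=\vartheta'-A_j\sin2\vartheta,\qquad (\ln\ro)'=-A_j\cos2\vartheta .
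\end{equation}

\smallskip
\textbf{The solution on $(0,p]$.} Let $p_-<p$ lie at $\tau$-distance $S$ from $p$. On
$(0,p_-]$ we take $V=V_0$, and we let $u$ be a real nonzero solution with $u=O(r^m)$ at
the origin, given by the usual Volterra iteration. By \eqref{wells},
$-A_j\ge\eps\mu/p=\eps A(p)\ge1+|V_0|$ on this interval. Thus
\[
(u_1^2-u_2^2)'=-2A_j|u|^2-4V_0u_1u_2\ge2|u|^2 ,
\]
and so $\int_0^{p_-}\ro^2\,\dd r\le\ro(p_-)^2$.

Changing the sign of $u$ if necessary, we have $\vartheta(p_-)\in[0,\pi)$. On $[p_-,p]$
let $\vartheta$ be affine in $\tau$ with $\vartheta(p)=\pi/4$, and define $V$ and $\ro$
by \eqref{pruefer}. Normalize $u$ by $\ro(p)=1$. By \eqref{a} we have
$|V|\le(\pi+4)\eps A$ and $\e^{-4}\le\ro\le\e^4$ on $[p_-,p]$. Since $2\le A\le\mu$
there, $S/\mu\le p-p_-\le S$. We conclude that
\begin{equation}\label{leftmass}
c/\mu\le\int_0^p\ro^2\,\dd r\le C .
\end{equation}

\smallskip
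\textbf{The solution on $[p,\infty)$.} Let $y\in[p,q]$ be a parameter. Define the
Lipschitz function $z$ as follows: $|z|$ is the minimum of $S$ and the $\tau$-distance to
$\{p,y,q\}$, and $z\ge0$ on $[y,q]$, while $z\le0$ elsewhere. Set
$\vartheta=\arctan\e^{2az}$, so that $\vartheta(p)=\pi/4$. Then \eqref{pruefer} becomes
\begin{equation}\label{design}
\frac VA=\frac{\dot az+a(\dot z-1)}{\cosh(2az)},\qquad
(\ln\ro)'=\sgn(z)\,|A_j|\tanh|2az| .
\end{equation}
By \eqref{a} and the inequality $\cosh t\ge|t|$, the term with $\dot az$ is $o(1)$. At
almost every point one of three cases occurs: $\dot z=1$; or $\dot z=-1$ and
$|a|\le4\eps$; or $\dot z=0$ and $|z|=S$. The other term is then bounded by $0$, $8\eps$
and $\eps/2$, respectively. Hence $|V|\le9\eps A$.

By \eqref{design}, $\ro$ is nondecreasing on $[y,q]$ and nonincreasing on $[p,y]$ and on
$[q,\infty)$. For $r\ge m$ we have $a\ge1/2$, $A_j\ge1$ and $z=-S$, so
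$(\ln\ro)'\le-1/2$. Thus $u\in\ker h_j$, and $u$ depends continuously on $y$ in $L^2$.

Suppose that $y\ge2p$. The set $G\cap[p+S,2p-S]$ has measure at least $p/4$. On it we
have $z=-S$, $|A_j|\ge\eps\mu/(4p)$ and $|a|\ge\eps/4$. Therefore
\begin{equation}\label{valley}
\ro(2p)\le\e^{-c\mu}\qquad\text{if }y\ge2p .
\end{equation}

\smallskip
\textbf{Tuning the resonance.} Let $N_1$ and $N_2$ be the integrals of $\ro^2$ over
$(0,2p)$ and $(2p,\infty)$. If $y=q$, then $N_2\le(m+1)\e^{-2c\mu}<N_1$ by \eqref{valley}
and \eqref{leftmass}. If $y=p$, then $\ro(2p)\ge1$ and
\[
N_1\le C+p\,\ro(2p)^2<(q-2p)\,\ro(2p)^2\le N_2 .
\]
So $N_1=N_2$ for some $y$. Fix this value and put $\xi=u/\norm{u}$ and $y'=\max(y,2p)$.
By \eqref{leftmass} and \eqref{valley}, the mass of $\xi$ on $[2p,y']$ is $o(1)$. If
$y'<q/2$, monotonicity shows that the mass on $[y',q/2]$ is at most the mass on
$[q/2,q]$. In either case the mass on $[q/2,\infty)$ is at least $1/4-o(1)$, and
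$q\ge Mp$.
\end{proof}

\section{Eigenvalue counting and spectral averaging}\label{sec-av}

Here we work under the assumptions of Theorem~\ref{thm3}, with $\beta=1+\alpha$.

\begin{lemma}\label{count}
Let $I'\subset\R\setminus\Sigma$ be a compact interval and $\Lambda>0$. Then
$P_{I'}(h_j)$ has rank at most $C|m_j|^{4\beta}$. Moreover, for each $n\ge1$ there is an
orthogonal projection $F_n$ of rank at most $n$ such that
\[
\norm{P_{I'}(H_\lambda)U^{1/2}(1-F_n)}\le Cn^{-1/4}\qquad\text{for all }|\lambda|\le\Lambda .
\]
\end{lemma}

\begin{proof}
The $n$-th eigenvalue of $\mathcal N=-\Delta+|\bx|^2$ on $L^2(\R^2,\C^2)$ is at least
$cn^{1/2}$. Let $u\in\mathcal D(H)$ and $v=\wx^{-\beta}u$. The growth bound on $A$ and
$V$ and the identity $\norm{\nabla v}=\norm{\bsigma\cdot\nabla v}$ give
\begin{equation}\label{osc}
\norm{\mathcal N^{1/2}v}\le C(\norm{Hu}+\norm{u}).
\end{equation}
If $u\in\Ran P_{I'}(h_j)$, then \eqref{outer} implies
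$\norm{u}^2\le\norm{\wx^\beta u}\norm{v}\le C|m_j|^\beta\norm{u}\norm{v}$. Hence
$\norm{\mathcal N^{1/2}v}^2\le C|m_j|^{2\beta}\norm{v}^2$, and the min-max principle
bounds the rank as claimed.

Next, $Y=U^{1/2}\wx^\beta$ is bounded. By \eqref{osc} we can write
$U^{1/2}P_{I'}(H_\lambda)=Y\mathcal N^{-1/2}B_\lambda$ with $\norm{B_\lambda}\le C$. Let
$F_n$ project onto the image under $Y$ of the span of the first $n$ eigenfunctions of
$\mathcal N$. Then $\norm{(1-F_n)Y\mathcal N^{-1/2}}\le Cn^{-1/4}$, and we conclude by
taking adjoints.
\end{proof}

The next lemma is a known form of spectral averaging \cite{Howland,CH}. We include the
short proof.

\begin{lemma}\label{average}
If $\mathrm{Im}\,z>0$ and $\norm{\phi}=1$, then
\[
\int_\R\norm{(H_\lambda-z)^{-1}U^{1/2}\phi}^2\,\dd\lambda\le\pi/\mathrm{Im}\,z .
\]
\end{lemma}

\begin{proof}
The vector $u_\lambda=(H_\lambda-z)^{-1}U^{1/2}\phi$ is bounded and analytic for
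$\mathrm{Im}\,\lambda\le0$. So
\[
F(\lambda):=\mathrm{Im}\scal{\phi,U^{1/2}u_\lambda}
=\mathrm{Im}\,z\,\norm{u_\lambda}^2+|\mathrm{Im}\,\lambda|\,\norm{U^{1/2}u_\lambda}^2
\]
is a bounded harmonic function there. Since $F(\lambda)\le\norm{U^{1/2}u_\lambda}$, we
have $F(-iy)\le1/y$ for $y>0$. Poisson's formula gives
$\int_\R\frac{y^2}{\lambda^2+y^2}F(\lambda)\,\dd\lambda=\pi yF(-iy)\le\pi$. Let
$y\to\infty$.
\end{proof}

\section{A slowly decaying zero mode}\label{sec-zero}

Let $A(r)=r$, $V=0$ and $z=x_1+ix_2$. Then
\[
H=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad D=-i(2\partial_{\bar z}+z),\qquad
DD^*=D^*D+4 .
\]
The functions $\xi_j=(\pi j!)^{-1/2}z^j\e^{-|z|^2/2}$, $j\ge0$, form an orthonormal basis
of $\ker D$. Let $\Pi$ be the orthogonal projection onto this space. The operator $D^*$
is injective with range $(\ker D)^\perp$, and $\norm{Du}\ge2\norm{(1-\Pi)u}$. Toeplitz
operators $\Pi w\Pi$ are the usual tool for perturbed Landau levels; see \cite{BM} for
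the Dirac case. For the zero modes of $H+\lambda W$, with $W$ as in \eqref{W}, the
reduction to $\Pi w\Pi$ is exact.

\begin{lemma}\label{zero}
There is $b\in\C$ with the following properties. In the basis $(\xi_j)$, the operator
$\Pi w\Pi$ is a Jacobi matrix with zero diagonal and real entries
$a_j=\scal{\xi_{j+1},w\xi_j}$, which satisfy
\begin{equation}\label{abounds}
|a_j|\ge c\,8^{-j/2},\qquad |a_j/a_{j+1}|\asymp1 .
\end{equation}
The solution of
\begin{equation}\label{rec}
a_{j-1}c_{j-1}+a_jc_{j+1}=0\quad(j\ge0),\qquad a_{-1}=0,\quad c_0=1,
\end{equation}
vanishes for odd $j$, and
\begin{equation}\label{tail}
|c_j|^2\asymp j^{-1-\eps/2}\qquad\text{for even }j\ge2 .
\end{equation}
For real $\lambda\ne0$, the kernel of $H+\lambda W$ is spanned by one vector, whose upper
component is $\sum_jc_j\xi_j$.
\end{lemma}

\begin{proof}
Put $k=(1+\eps)/2$ and $\zeta=2+2i$. Let $\omega\in(0,\pi/4)$ satisfy $\tan2\omega=1/8$,
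and set $b=2\zeta^{k+2}\e^{-i\omega}$. Since $x_1=(z+\bar z)/2$, the function $w$ couples
only neighboring indices. With $t=|z|^2$ we compute
\[
a_j=\frac{1}{\sqrt{j!\,(j+1)!}}\,\mathrm{Re}\Big(\frac b2\int_0^\infty
t^{j+k+1}\e^{-\zeta t}\,\dd t\Big)
=g_j\,8^{-j/2}\cos\Big(\frac{j\pi}4+\omega\Big),
\]
where $g_j=\Gamma(j+k+2)/\sqrt{j!\,(j+1)!}$. The cosine is periodic in $j$ and never
vanishes. Moreover,
\[
\frac{g_{j+1}}{g_j}=\frac{j+k+2}{\sqrt{(j+1)(j+2)}}=1+\frac{1+\eps/2}{j}+O(j^{-2}).
\]
This proves \eqref{abounds}. The recursion \eqref{rec} gives $c_1=0$ and
$c_{j+2}=-a_jc_j/a_{j+1}$. Hence
\[
\Big|\frac{c_{4n+4}}{c_{4n}}\Big|
=8\tan(2\omega)\,\frac{g_{4n}\,g_{4n+2}}{g_{4n+1}\,g_{4n+3}}
=1-\frac{1+\eps/2}{2n}+O(n^{-2}).
\]
Together with $|c_{4n+2}|\asymp|c_{4n}|$, this yields \eqref{tail}. In particular
$(c_j)\in\ell^2$, so $\sum_jc_j\xi_j$ spans the kernel of $\Pi w\Pi$ in $\ker D$.

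Finally, $(H+\lambda W)(u,v)=0$ means $Du=0$ and $D^*v=-\lambda wu$. The second equation
is solvable if and only if $\Pi wu=0$, and its solution is then unique.
\end{proof}

\end{document}
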